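\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\lk}{{\rm lk}}

\begin{document}

\title[Himeno's hyperbolic $L$--space knots]{Himeno's non--braid positive hyperbolic $L$--space knots: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A knot is braid positive if it is the closure of a positive braid. Baker and Kegel found the first hyperbolic $L$--space knot without this property, and Himeno extended their example to an infinite family $K_2,K_4,K_6,\ldots$. We give a short proof of Himeno's theorem that needs no computer calculation, Montesinos trick or train track. It also shows that $K_n$ is an $L$--space knot for odd $n$.
\end{abstract}

\maketitle

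\section{Introduction}

A rational homology $3$--sphere $Y$ is an {\it $L$--space\/} if $\widehat{HF}(Y)$ has rank $|H_1(Y)|$, and an {\it $L$--space knot\/} is a knot in $S^3$ on which some positive surgery is an $L$--space \cite{OS05}. The basic examples, positive torus knots, are {\it braid positive\/}: they are closures of positive braids. Baker and Kegel \cite{BK24} discovered that a hyperbolic $L$--space knot need not be braid positive. Their example is the census knot $o9\_30634$. Himeno \cite{Him25} then produced infinitely many examples, as follows.

Let $\sigma_1,\ldots,\sigma_{N-1}$ be the standard generators of the braid group $B_N$, and regard $B_N$ as a subgroup of $B_{N+1}$. We draw braids upward, so that in $\sigma_i$ the strand moving to the right is the overstrand. Let $X=X_n\in B_{2n}$ be the positive braid in which the first $n$ strands pass in parallel over the last $n$. Put
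\[
\delta=\sigma_1\cdots\sigma_{n-1},\qquad
\rho=\sigma_{n-1}\cdots\sigma_1,\qquad
J=\sigma_n\rho\,\delta\sigma_n=\sigma_n\cdots\sigma_1\sigma_1\cdots\sigma_n .
\]
Himeno's knot $K_n$ is the closure of
\[
\beta_n=X^3\rho^{-1}J\in B_{2n}.
\]
Here $K_1$ is the torus knot $T_{2,5}$, and $K_2$ is $o9\_30634$.

\begin{theorem}\label{thm_main}
For every $n\ge2$, the knot $K_n$ is a hyperbolic $L$--space knot. For even $n$, it is not braid positive.
\end{theorem}

The genera of these knots are distinct (Lemma \ref{lem_genus}), which gives the following.

\begin{corollary}[\cite{Him25}]
Infinitely many hyperbolic $L$--space knots fail to be braid positive.
\end{corollary}

For even $n$, Theorem \ref{thm_main} is the main theorem of \cite{Him25}, where hyperbolicity is also proved for odd $n$. Our purpose is to simplify the proof. We keep Himeno's plan, which rests on two general theorems of Ito \cite{Ito11,Ito22} and on the surgery exact triangle, and we replace its three long computations.
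\begin{itemize}
\item The top term of the HOMFLY polynomial is reduced to that of the unknot by K\'alm\'an's full twist formula \cite{Kal09}. This replaces an induction on $n$ through nested skein trees.
\item All the $K_n$ are placed on one punctured torus, which relates a surgery on $K_n$ directly to surgeries on $T_{2,3}$ and $T_{2,5}$. This replaces the Montesinos trick, the isotopies of branch sets and the classification of Seifert fibered $L$--spaces.
\item The braid $\beta_n$ is seen to be pseudo-Anosov from two linking numbers. This replaces the Bestvina--Handel criterion.
\end{itemize}
The case $n=2$ needs no separate treatment. We do not decide whether $K_n$ is braid positive for odd $n\ge3$.

We use a few standard braid identities. Let $\Delta_N^2$ be the full twist, which is central in $B_N$, and put $\Omega=\Delta_n^2=\rho^n$. For $w\in B_n$, let $w'\in B_{2n}$ be the copy of $w$ on the last $n$ strands. Then
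\begin{equation}\label{eq_braid}
wX=Xw',\qquad w'X=Xw,\qquad wJ=Jw,\qquad \Delta_{2n}^2=\Omega\,\Omega'X^2 .
\end{equation}

\section{Non braid positivity}

In this section we find the term of highest $v$--degree in the HOMFLY polynomial of $K_n$. For even $n$ its sign is wrong for a positive braid.

\subsection{HOMFLY polynomial and its extreme coefficients}

The HOMFLY polynomial $P_L(v,z)$ is determined by $v^{-1}P_{L_+}-vP_{L_-}=zP_{L_0}$ and by the value $1$ on the unknot. As in \cite{BK24,Him25}, the obstruction we use is Ito's.

\begin{theorem}[{\cite[Theorem 2]{Ito22}}]\label{thm_Ito_positive}
Let $K$ be a braid positive knot of genus $g$. For every $j$, the coefficient of $v^{2g+2j}$ in $(-1)^jP_K$ is a polynomial in $z$ with nonnegative coefficients.
\end{theorem}

Let $w\in B_N$ have exponent sum $e$ and closure $\widehat w$. By \cite{FW87,Mor86}, the exponents of $v$ in $P_{\widehat w}$ lie between $e-N+1$ and $e+N-1$. We write $\ell_N(w)$ and $u_N(w)$ for the coefficients of $v^{e-N+1}$ and $v^{e+N-1}$, respectively. Either may be zero.

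\begin{theorem}[{\cite[Theorem 1.5]{Kal09}}]\label{thm_Kalman}
For every $w\in B_N$, we have $u_N(w)=(-1)^{N-1}\ell_N(w\Delta_N^{-2})$.
\end{theorem}

For $w,w_1,w_2\in B_N$ and $1\le i<N$, we have three rules:
\begin{align}
\ell_N(w_1\sigma_iw_2)&=\ell_N(w_1\sigma_i^{-1}w_2)+z\,\ell_N(w_1w_2),\label{eq_skein}\\
\ell_{N+1}(w_1\sigma_Nw_2)&=\ell_N(w_1w_2),\label{eq_markov}\\
\ell_{N+1}(w)&=z^{-1}\ell_N(w).\label{eq_split}
\end{align}
The first is the skein relation. The second holds because a positive destabilization preserves both the link and $e-N$. The third holds because a split unknot multiplies $P$ by $(v^{-1}-v)/z$.

\subsection{Non--braid positivity for $K_n$}

The exponent sum of $\beta_n$ is $e=3n^2+n+1$. Thus $u_{2n}(\beta_n)$ is the coefficient of $v^{3n^2+3n}$ in $P_{K_n}$.

\begin{lemma}\label{lem_top}
For $n\ge2$, we have $u_{2n}(\beta_n)=(-1)^n(1+z^2)$.
\end{lemma}

\begin{proof}
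By Theorem \ref{thm_Kalman} and \eqref{eq_braid},
\[
-u_{2n}(\beta_n)=\ell_{2n}(\Omega^{-1}X\rho^{-1}J\Omega^{-1}).
\]
The braid on the right destabilizes $n-1$ times. To see this, put
\[
Z_k=(\sigma_n\cdots\sigma_1)(\sigma_{n+1}\cdots\sigma_2)\cdots(\sigma_{n+k-1}\cdots\sigma_k)\in B_{n+k}.
\]
In $Z_k$ the first $n$ strands pass in parallel over the next $k$, so $Z_n=X$ and $Z_1=\sigma_n\rho$. Erasing the only letter $\sigma_{n+k}$ of $Z_{k+1}$ leaves $Z_k\,\sigma_{n+k-1}\cdots\sigma_{k+1}=\rho Z_k$. Hence $n-1$ applications of \eqref{eq_markov} replace $X$ by $\rho^{n-1}Z_1=\Omega\rho^{-1}\sigma_n\rho$. Using \eqref{eq_skein} and $\rho^{-1}\sigma_n^{-1}J=\delta\sigma_n$, we get
\begin{align*}
-u_{2n}(\beta_n)&=\ell_{n+1}(\rho^{-1}\sigma_nJ\Omega^{-1})\\
&=\ell_{n+1}(\delta\sigma_n\Omega^{-1})+z\,\ell_{n+1}(\rho^{-1}J\Omega^{-1}).
\end{align*}

For $1\le i\le n$, put $\delta_i=\sigma_i\cdots\sigma_{n-1}$ and $\rho_i=\sigma_{n-1}\cdots\sigma_i$, with $\delta_n=\rho_n=1$. Extend $\ell_{n+1}$ linearly. Rule \eqref{eq_skein} lets us replace $\sigma_i^2$ by $1+z\sigma_i$. Doing so in the middle of $J$ for $i=1,\ldots,n$ in turn replaces $J$ by
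\[
1+z\sum_{i=1}^n\sigma_n\cdots\sigma_{i+1}\sigma_i\sigma_{i+1}\cdots\sigma_n
=1+z\sum_{i=1}^n\delta_i\sigma_n\rho_i .
\]
Now remove the last strand by \eqref{eq_markov} and \eqref{eq_split}, and then remove $\Omega^{-1}$ by Theorem \ref{thm_Kalman} in $B_n$. The result is
\begin{equation}\label{eq_unknots}
(-1)^nu_{2n}(\beta_n)=u_n(\delta)+u_n(\rho^{-1})+z^2\sum_{i=1}^nu_n(\rho^{-1}\delta_i\rho_i).
\end{equation}

Every braid on the right closes to the unknot. This is clear for $\delta$ and $\rho^{-1}$. From $\rho^{-1}\delta_i\rho_i=\sigma_1^{-1}\cdots\sigma_{i-1}^{-1}\cdot\rho_i^{-1}\delta_i\rho_i$ we can destabilize the first $i-1$ strands, leaving a conjugate of $\delta_i$ on the strands $i,\ldots,n$. So each value of $u_n$ in \eqref{eq_unknots} is $1$ if the exponent sum is $1-n$, and $0$ otherwise. Only $\rho^{-1}$ and the term $i=n$ contribute, and the right side is $1+z^2$.
\end{proof}

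\begin{lemma}\label{lem_genus}
The genus of $K_n$ satisfies $2g(K_n)=3n^2-n+2$.
\end{lemma}

\begin{proof}
We use the same surface as \cite{Him25}. In $\beta_n=X^3(\rho^{-1}\sigma_n\rho)\delta\sigma_n$, the factor $\rho^{-1}\sigma_n\rho$ is a half-twisted band that joins the strands $1$ and $n+1$ behind the others, and the remaining letters are positive. So $K_n$ has a Seifert surface made of $2n$ disks and $e$ bands, and $2g(K_n)\le e-2n+1$. The reverse inequality is Bennequin's inequality \cite{Ben83}.
\end{proof}

\begin{proposition}\label{prop_nonpositive}
For even $n\ge 2$, no positive braid has closure $K_n$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem_genus}, $3n^2+3n=2g(K_n)+2j$ for the odd number $j=2n-1$. By Lemma \ref{lem_top}, the coefficient of this power of $v$ in $(-1)^jP_{K_n}$ is $-1-z^2$. Now apply Theorem \ref{thm_Ito_positive}.
\end{proof}

\section{$L$--space surgery}

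In this section we prove the following.

\begin{proposition}\label{prop_Lspace}
For every $n\ge2$, the $(3n^2+n)$--surgery on $K_n$ is an $L$--space.
\end{proposition}

The slope and the pattern of the induction are taken from \cite{Him25}, where for even $n$ the induction runs through double branched covers and ends at two Montesinos knots. Here the manifolds are described as Dehn fillings instead. We need two standard facts.
\begin{itemize}
\item[(A)] For $g\ge1$ and rational $r\ge 2g-1$, the $r$--surgery on $T_{2,2g+1}$ is an $L$--space \cite{OS05,OS11}.
\item[(B)] Let $Y_0,Y_1,Y_2$ be Dehn fillings of a compact oriented $3$--manifold with torus boundary along three slopes of pairwise distance one. If $Y_0$ and $Y_1$ are $L$--spaces and $|H_1(Y_2)|=|H_1(Y_0)|+|H_1(Y_1)|$, then $Y_2$ is an $L$--space \cite[Proposition 2.1]{OS05}.
\end{itemize}

We first construct a once-punctured torus containing all the knots. Let $x$ be the trefoil, drawn as the closure of $\sigma_1^3\in B_2$, and let $R$ be the annulus with core $x$ given by the blackboard framing. Take coordinates $(s,t,h)$ pointing rightward, upward and toward the reader. We arrange that near the rectangle $[-3,3]\times[0,1]$ of the page, just above the three crossings, $R$ consists of the {\it left strip\/} $-2\le s\le-1$ and the {\it right strip\/} $1\le s\le2$ in the plane $h=0$.

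Let $D$ be the graph over this rectangle of a smooth function $h(s,t)$ with
\[
h=t-\tfrac12\quad\text{for } s\le-1,\qquad h=-t\quad\text{for } s\ge1 .
\]
The disk $D$ meets $R$ in two spanning arcs. The arc $t=\frac12$ of the left strip lies in the interior of $D$, and the arc $t=0$ of the right strip lies in $y=\partial D$. Orient $y$ clockwise. Starting from the point $(s,t)=(1,0)$, the curve $y$ runs leftward under the left strip, comes back rightward over it, passes under the right strip, and returns to $R$ at $(2,0)$. It closes up by crossing the right strip within $R$.

Thicken $D$ to $D\times[-\varepsilon,\varepsilon]$ so that it meets $R$ in $(D\cap R)\times[-\varepsilon,\varepsilon]$, and put
\[
F=R\cup(y\times[-\varepsilon,\varepsilon]).
\]
This is a once-punctured torus, on which $x$ and $y$ meet once. For $k\ge1$, let $\gamma_k\subset F$ be the simple closed curve in the class $k[x]+[y]$.

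\begin{lemma}\label{lem_curve}
The curve $\gamma_k$ is the knot $K_k$.
\end{lemma}

\begin{proof}
We use the notation of Section 1 with $n=k$. The curve $\gamma_k$ consists of the arc $y\setminus R$ and a spiral that goes $k$ times around $R$ from $(2,0)$ to $(1,0)$. At the crossings of $x$, the spiral forms the braid $X^3$. The arc starts at position $k+1$ and goes around the $k$ strands of the left strip, which gives $J$. It then passes under the $k$ strands of the right strip. The last of these crossings belongs to a curl, which we remove, and the others give $\sigma_{k+1}^{-1}\cdots\sigma_{2k-1}^{-1}=(\rho^{-1})'$. So $\gamma_k$ is the closure of $X^3J(\rho^{-1})'$. This braid is conjugate to $(\rho^{-1})'X^3J$, which equals $\beta_k$ by \eqref{eq_braid}.
\end{proof}

Let $W$ be the exterior of a product neighborhood $F\times[-1,1]$, where the negative side of $F$ is the one on which $D$ leaves $y$. For a curve $a\subset F$, put $a^\pm=a\times\{\pm1\}$. We may take $y^-$ to be a parallel copy of $y$ inside $D$. It bounds a subdisk that misses $y$ and meets each of $x$ and $\gamma_1$ once. Therefore
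\begin{equation}\label{eq_meridian}
y^-\ \text{is a meridian of}\ x,\ \text{and also a meridian of}\ \gamma_1 .
\end{equation}

We have $\lk(y^\pm,y)=0$ from this subdisk, and $\lk(x^\pm,x)=3$ from the writhe. In the order listed above, the four crossings of $y^-$ with $x$ have signs $+,+,-,+$, and those of $y^+$ have signs $+,+,-,-$. Hence $\lk(x^+,y)=\lk(y^-,x)=1$ and $\lk(x^-,y)=\lk(y^+,x)=0$. By Alexander duality, $c\mapsto(\lk(c,x),\lk(c,y))$ identifies $H_1(W)$ with $\mathbb Z^2$, and we obtain
\begin{equation}\label{eq_classes}
[\gamma_k^-]=(3k+1,0),\qquad [\gamma_k^+]=(3k,k),\qquad [x^+]=(3,1).
\end{equation}
In particular, $F$ induces the framing $3$ on $x$ and the framing $k(3k+1)$ on $\gamma_k$.

Attach a $2$--handle to $W$ along the annulus $\partial F\times[-1,1]$. The resulting manifold is bounded by two tori, one containing $F\times\{-1\}$ and the other containing $F\times\{1\}$. For nonseparating simple closed curves $a,b\subset F$, let $Y(a,b)$ be its Dehn filling along $a^-$ and $b^+$. Equivalently, $Y(a,b)$ is obtained from $W$ by attaching $2$--handles along $a^-$ and $b^+$ and then a $3$--ball. By \eqref{eq_classes},
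\begin{equation}\label{eq_orders}
|H_1(Y(\gamma_n,x))|=3n+1,\qquad |H_1(Y(\gamma_n,\gamma_k))|=k(3n+1).
\end{equation}

The next lemma is a version of the usual description of surface slope surgery by $2$--handles; compare \cite[Section 2.1]{Dea03}.

\begin{lemma}\label{lem_diagonal}
The manifold $Y(a,a)$ is homeomorphic, by a map that is the identity on $W$, to the surgery on $a$ with the framing induced by $F$.
\end{lemma}

\begin{proof}
Cut $F$ into an annular neighborhood $A$ of $a$ and a pair of pants $F_0$. The boundary of the solid torus $A\times[-1,1]$ consists of four annuli, whose cores have the surgery slope. So the solid torus glued in by the surgery is a union of four $2$--handles, one for each annulus. Two of them are attached to $W$ along $a^-$ and $a^+$. The other two cap off two boundary components of $F_0$, and turn $F_0\times[-1,1]$ into a ball.
\end{proof}

\begin{lemma}\label{lem_base}
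For $n\ge2$, both $Y(\gamma_n,x)$ and $Y(\gamma_n,\gamma_1)$ are $L$--spaces.
\end{lemma}

\begin{proof}
Let $a$ be either $x=T_{2,3}$, with framing $f=3$, or $\gamma_1=T_{2,5}$, with framing $f=4$. By Lemma \ref{lem_diagonal}, $Y(a,a)$ is the $f$--surgery on $a$. Let $V\subset Y(a,a)$ be the filling solid torus with meridian $a^-$. Since $y$ meets $a$ once, $y^-$ is isotopic to the core of $V$. By \eqref{eq_meridian}, and since $f$ is an integer, $y^-$ is also isotopic to the core of the surgery solid torus. Hence the exterior of $V$ is homeomorphic to the exterior of $a$ in $S^3$, with $a^-$ corresponding to the slope $f$.

Refilling this exterior along $\gamma_n^-$ gives $Y(\gamma_n,a)$. So $Y(\gamma_n,a)$ is a surgery on $a$, and by \eqref{eq_orders} its slope is $(3n+1)/q$ for some integer $q$. The distance of this slope from $f$ is the intersection number of $\gamma_n$ and $a$. Thus
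\[
|3n+1-3q|=1\quad\text{if } a=x,\qquad |3n+1-4q|=n-1\quad\text{if } a=\gamma_1 .
\]
In either case $0<q\le n$. The slope therefore exceeds $3$, and (A) applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_Lspace}]
The curves $x$, $\gamma_k$ and $\gamma_{k+1}$ have pairwise intersection number one, and \eqref{eq_orders} gives
\[
|H_1(Y(\gamma_n,\gamma_{k+1}))|=|H_1(Y(\gamma_n,\gamma_k))|+|H_1(Y(\gamma_n,x))| .
\]
By Lemma \ref{lem_base}, (B) and induction on $k$, the manifold $Y(\gamma_n,\gamma_k)$ is an $L$--space for all $k\ge1$. For $k=n$, it is the $n(3n+1)$--surgery on $K_n$ by Lemmas \ref{lem_curve} and \ref{lem_diagonal}.
\end{proof}

\section{Hyperbolicity}

It remains to show that $K_n$ is hyperbolic. Following \cite{Him25}, we deduce this from the Nielsen--Thurston type of $\beta_n$. A braid is {\it $\sigma_1$--positive\/} if it has a word that contains $\sigma_1$ but not $\sigma_1^{-1}$. If $w\in B_N$ and $\Delta_N^{-4}w$ is $\sigma_1$--positive, then $w$ exceeds $\Delta_N^4$ in the Dehornoy order, so by definition its {\it Dehornoy floor\/} is at least $2$.

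\begin{theorem}[{\cite[Theorem 1.3]{Ito11}}]\label{thm_Ito_hyperbolic}
If a pseudo-Anosov braid has Dehornoy floor at least $2$ and its closure is a knot, then this knot is hyperbolic.
\end{theorem}

We quote the journal version of \cite{Ito11}; an early preprint assumes floor at least $3$. See also \cite[Section 8]{IK17} for a generalization.

\begin{lemma}\label{lem_pA}
For $n\ge2$, the braid $\beta_n$ is pseudo-Anosov.
\end{lemma}

\begin{proof}
The permutation of $\beta_n$ is a $2n$--cycle that exchanges $\{1,\ldots,n\}$ with $\{n+1,\ldots,2n\}$. So $\beta_n^{2n}$ is a pure braid, and these two sets divide its strands into two {\it blocks}. Among the $2n$ copies of $\rho^{-1}$ in $\beta_n^{2n}$, each strand enters exactly once at each position. The same holds for the $2n$ copies of $J$.

Two strands in the same block cross only in $\rho^{-1}$. They cross once, negatively, on each of the two occasions when one of them enters $\rho^{-1}$ at position $1$. Two strands in different blocks cross positively once in each of the $6n$ copies of $X$, and twice on each of the two occasions when one of them enters $J$ at position $n+1$. Hence the linking number of two strands of $\beta_n^{2n}$ is
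\[
-1\quad\text{within a block},\qquad 3n+2\quad\text{between the blocks}.
\]

If $\beta_n$ were periodic, a nontrivial power of it would be a power of the full twist, and all these linking numbers would be equal. So $\beta_n$ is not periodic.

Suppose that $\beta_n$ is reducible. The curves in the orbit of one reducing curve all enclose the same number $m$ of punctures, where $1<m<2n$, so they are not nested. Together they enclose every puncture, because the permutation is transitive. Thus a conjugate of $\beta_n$ consists of $d=2n/m$ tubes with $m$ strands each, and the tubes form a braid $\eta\in B_d$ whose permutation is a $d$--cycle. Conjugation only relabels the linking numbers.

Since $\eta^d$ is pure and $\eta^{2n}=(\eta^d)^m$, the linking number of two strands in different tubes is divisible by $m$. It is therefore not $-1$, so each block lies in one tube. This forces $d=2$ and $\eta=\sigma_1^k$ with $k$ odd. Then $kn=3n+2$, that is, $(k-3)n=2$. This is impossible, since $k-3$ is even and $n\ge2$.
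\end{proof}

\begin{proposition}\label{prop_hyperbolic}
For $n\ge2$, the knot $K_n$ is hyperbolic.
\end{proposition}

\begin{proof}
We use Himeno's conjugate $X\beta_nX^{-1}$. Write $X=Q\,\sigma_1\cdots\sigma_n$, where $Q=(\sigma_n\cdots\sigma_{2n-1})\cdots(\sigma_2\cdots\sigma_{n+1})$. Then $JX^{-1}=\sigma_n\cdots\sigma_1Q^{-1}$, and \eqref{eq_braid} gives
\begin{align*}
\Delta_{2n}^{-4}\,X\beta_nX^{-1}&=(\Omega^{-2})'\,J\,\Omega^{-2}\rho^{-1}X^{-1}\\
&=(\Omega^{-2})'\;\sigma_n\cdots\sigma_1\,Q^{-1}\,(\Omega^{-2}\rho^{-1})' .
\end{align*}
Neither $Q$ nor a primed factor involves $\sigma_1^{\pm1}$, so this braid is $\sigma_1$--positive. By Lemma \ref{lem_pA}, Theorem \ref{thm_Ito_hyperbolic} applies to $X\beta_nX^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Combine Propositions \ref{prop_nonpositive}, \ref{prop_Lspace} and \ref{prop_hyperbolic}.
\end{proof}

\begin{thebibliography}{Him25}

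\bibitem[BK24]{BK24}
K.~L. Baker and M.~Kegel, \emph{Census $L$--space knots are braid positive, except for one that is not}, Algebr. Geom. Topol. \textbf{24} (2024), 569--586.

\bibitem[Ben83]{Ben83}
D.~Bennequin, \emph{Entrelacements et \'equations de Pfaff}, Ast\'erisque \textbf{107--108} (1983), 87--161.

\bibitem[Dea03]{Dea03}
J.~C. Dean, \emph{Small Seifert-fibered Dehn surgery on hyperbolic knots}, Algebr. Geom. Topol. \textbf{3} (2003), 435--472.

\bibitem[FW87]{FW87}
J.~Franks and R.~F. Williams, \emph{Braids and the Jones polynomial}, Trans. Amer. Math. Soc. \textbf{303} (1987), 97--108.

\bibitem[Him25]{Him25}
K.~Himeno, \emph{Non--braid positive hyperbolic $L$--space knots}, arXiv:2506.22934 (2025).

\bibitem[Ito11]{Ito11}
T.~Ito, \emph{Braid ordering and the geometry of closed braid}, Geom. Topol. \textbf{15} (2011), 473--498.

\bibitem[Ito22]{Ito22}
T.~Ito, \emph{A note on HOMFLY polynomial of positive braid links}, Internat. J. Math. \textbf{33} (2022), Paper No. 2250031.

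\bibitem[IK17]{IK17}
T.~Ito and K.~Kawamuro, \emph{Essential open book foliations and fractional Dehn twist coefficient}, Geom. Dedicata \textbf{187} (2017), 17--67.

\bibitem[K\'al09]{Kal09}
T.~K\'alm\'an, \emph{Meridian twisting of closed braids and the Homfly polynomial}, Math. Proc. Cambridge Philos. Soc. \textbf{146} (2009), 649--660.

\bibitem[Mor86]{Mor86}
H.~R. Morton, \emph{Seifert circles and knot polynomials}, Math. Proc. Cambridge Philos. Soc. \textbf{99} (1986), 107--109.

\bibitem[OS05]{OS05}
P.~Ozsv\'ath and Z.~Szab\'o, \emph{On knot Floer homology and lens space surgeries}, Topology \textbf{44} (2005), 1281--1300.

\bibitem[OS11]{OS11}
P.~Ozsv\'ath and Z.~Szab\'o, \emph{Knot Floer homology and rational surgeries}, Algebr. Geom. Topol. \textbf{11} (2011), 1--68.

\end{thebibliography}

\end{document}
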